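\documentclass[10pt]{article}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\em Proof: \quad }}
\newcommand{\done}{\hfill $\blacksquare$\medskip}

\begin{document}

\title{Khovanov homology, entropy and volume of periodic links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The number of quasi-trees of a link diagram bounds the rank of Khovanov homology from above, and experiments suggest that hyperbolic volume bounds it from below. We study this rank, with coefficients mod $2$, along the cyclic covers of an arbitrary link in a solid torus. It grows polynomially if the link is a closed braid of zero entropy, and its growth rate is exponential in every other case. For a closed $n$-braid, the rate and the topological entropy agree up to factors depending only on $n$. In particular, the closure of a high even power of any pseudo-Anosov $n$-braid has volume at most $6\pi n$ times the logarithm of the rank.
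\end{abstract}

\section{Introduction}

A link is {\em $k$-periodic} if it is preserved by a rotation of $S^3$ of order $k$ whose axis it misses. Such a link is the $k$-fold cyclic cover $L_k$ of a link $L$ in the solid torus complementary to an unknot $A$. If $L$ is the closure of a braid $\beta$, then $L_k$ is the closure of $\beta^k$.

Champanerkar, Kofman and Stoltzfus \cite{CKS} showed that reduced Khovanov homology is computed by a complex generated by the quasi-trees of a ribbon graph, which correspond to the spanning trees of a Tait graph \cite{CK}. For an alternating diagram every generator survives. In general it is hard to tell how many do, and the experimental answer involves geometry. Dunfield \cite{Du} saw that the volume of an alternating knot is nearly linear in the logarithm of its determinant. Khovanov \cite{Kh} saw that the rank of his homology takes over this role for small non-alternating knots, although a much larger example in \cite{FGMW} departs from the pattern. Champanerkar, Kofman and Purcell \cite{CKP} conjectured that the volume of a hyperbolic knot is less than $2\pi$ times the logarithm of the reduced rank. Stoimenow \cite{St} proved such an inequality, with a larger constant, for alternating links. His proof goes through the determinant, which can vanish for non-alternating links of large volume.

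We prove an inequality of this kind in every tower of cyclic covers, with no hypothesis on diagrams or on polynomial invariants. The mod $2$ rank of $\Kh(L_k)$ has positive exponential growth rate unless $L$ is a closed braid of zero entropy, and in that case it is bounded by a polynomial in $k$ (Theorem \ref{main}). For an $n$-braid of entropy $h$, the rate lies between $h/2$ and $C_nh$. So for a fixed number of strands, the logarithm of the rank measures entropy, and it bounds volume because entropy does (Corollary \ref{volume}). We do not obtain a constant valid for all links. Our lower bounds also need characteristic $2$ and even $k$. This leaves the question: Can the constant $6\pi n$ in Corollary \ref{volume} be replaced by one independent of $n$?

The lower bounds combine the localization theorem of \cite{SZ,BPS} with the Floer homology of the lifted axis \cite{Ro,GW,Ju,Ni,GS}. The closest earlier results known to us are the recovery of stretch factors from the ranks of bordered Floer bimodules \cite{LOT}, the detection of braids by annular Khovanov homology \cite{GN}, and the use of knot Floer homology of cyclic covers to bound stretch factors in \cite{BHS}. None of these concerns the ordinary Khovanov homology of a link in $S^3$. The upper bound combines an argument of Rozansky \cite{Rz} with a theorem of Dynnikov and Wiest \cite{DW}.

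\section{Cyclic covers and annular homology}

Let $V$ be the exterior of an unknot $A\subset S^3$, and let $L\subset V$ be a nonempty link. The $k$-fold cyclic cover of $S^3$ branched along $A$ is again $S^3$. Let $L_k$ be the preimage of $L$, and let $|L_k|$ be its number of components. We call $L$ a {\em closed braid} if it is isotopic in $V$ to a link transverse to the meridian discs. The {\em entropy} $h(\beta)$ of a braid $\beta$ is its topological entropy as a mapping class. It is $0$ if $\beta$ has no pseudo-Anosov piece, and otherwise it is the logarithm of the largest stretch factor of such a piece, normalized per iterate of $\beta$.

Homology has coefficients in $\F=\Z/2$ unless we say otherwise. We write
$$ r(L)=\dim \Kh(L;\F) $$
for the rank of unreduced Khovanov homology. The reduced rank is $r(L)/2$, wherever the basepoint lies \cite{Sh}. Hence $r$ is multiplicative under split union and $r/2$ is multiplicative under connected sum. Also $r(L)\geq 2^{|L|}$ by \cite{Le}, and together with \cite{KM} this gives $r(L)\geq 4$ unless $L$ is the unknot.

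Let $\AKh(L)$ be the annular Khovanov homology of $L\subset V$ \cite{APS,Ro}. It is the homology of the associated graded complex of a filtration of the Khovanov complex, so $\dim\AKh(L)\geq r(L)$. Adding a crossingless essential circle next to the boundary of the annulus doubles $\dim \AKh(L)$. This operation, which we call {\em adding a strand}, commutes with passing from $L$ to $L_k$.

\begin{thm}\label{annular}
Let $L$ be a link in $V$.
\begin{enumerate}
\item[(i)] If $L$ is not a closed braid, then $\dim\AKh(L_k)\geq 2^{k-1}$ for all $k\geq1$.
\item[(ii)] If $L$ is the closure of a braid of entropy $h>0$, there are $m\geq 1$ and $c>0$ such that $\dim\AKh(L_k)\geq c\,e^{kh}$ for all large $k$ divisible by $m$.
\item[(iii)] For each $n\geq3$ there is an integer $a$ such that, if $L$ is the closure of any pseudo-Anosov $n$-braid of entropy $h$, then
$$ \dim\AKh(L_k)\geq \frac{e^{(k-a)h}}{a}-a \qquad {\rm for\ all\ } k\geq a. $$
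\end{enumerate}
\end{thm}

Two lemmas are needed. For the first, suppose that $L$ meets a meridian disc in an odd number of points. Let $Y_k$ be the double cover of $S^3$ branched along $L_k$. The preimage of the axis in $Y_k$ is then a knot $B_k$, and the preimage of a meridian disc is a Seifert surface for it. Let $M_k$ be the exterior of $B_k$. Let $\psi\in H^1(M_1;\Z)$ be the pullback of a generator of $H^1(V;\Z)$, so that $\psi$ takes the value $1$ on the meridian of $B_1$.

\begin{lemma}\label{floer}
The manifold $M_k$ is the $k$-fold cyclic cover of $M_1$ determined by $\psi$, and
$$ \dim\AKh(L_k)\geq\dim\HFK(Y_k,B_k). $$
\end{lemma}
\pf
The branched cover $M_1\to V$ is given by the homomorphism to $\Z/2$ that is nonzero on each meridian of $L$ and zero on the meridian of $A$. Its pullback to the $k$-fold cover of $V$ has the same description in terms of $L_k$. This proves the first claim.

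For a link meeting a meridian disc in an odd number of points, Roberts \cite{Ro} constructed a spectral sequence from the reduced annular homology of the mirror image to the knot Floer homology of the lifted axis. The version for $\AKh$ itself is in \cite{GW}. Mirroring does not change dimensions, so the inequality follows.
\done

Let $N(\varphi)$ denote the Nielsen number of a surface map $\varphi$. Every map homotopic to $\varphi$ has at least $N(\varphi)$ fixed points. The next lemma is a uniform version of a standard count.

\begin{lemma}\label{nielsen}
Let $\varphi$ be a homeomorphism of a compact oriented surface $S$. Suppose that $\varphi$ preserves a piece $S'$ of its Thurston decomposition and is pseudo-Anosov there, with stretch factor $\lambda$. There are integers $d$ and $b$, bounded in terms of $\chi(S')$, such that
$$ N(\varphi^k)\geq \tfrac14\,(\lambda^{k-d^2}-b)\qquad {\rm for\ all\ } k\geq d^2. $$
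\end{lemma}
\pf
Put $\varphi$ in normal form, and collapse each boundary component of $S'$ to a marked point. By \cite{BH}, the resulting pseudo-Anosov map has a Markov partition into $d$ rectangles, with $d$ bounded in terms of $\chi(S')$. Its transition matrix $P$ is a primitive nonnegative integer matrix with spectral radius $\lambda$. By Wielandt's bound, every entry of $P^{d^2}$ is at least $1$. Therefore
$$ \tr P^k=\sum_{i,j}(P^{k-d^2})_{ij}(P^{d^2})_{ji}\ \geq\ \sum_{i,j}(P^{k-d^2})_{ij}\ \geq\ \lambda^{k-d^2}. $$

The trace counts closed paths of length $k$ in the transition graph, and each such path codes a fixed point of $\varphi^k$. A coding is determined by the point together with one of the sectors into which the two invariant foliations divide its neighborhood. A regular point has four sectors. The total number $b$ of sectors at singular and marked points is bounded in terms of $\chi(S')$. Hence $\varphi^k$ has at least $(\lambda^{k-d^2}-b)/4$ regular fixed points in the interior of $S'$. Each has index $\pm1$ and is alone in its Nielsen class in $S$ \cite{JG}.
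\done

\noindent{\em Proof of Theorem \ref{annular}: \quad }
We begin with (ii) and (iii). Let $L$ be the closure of $\beta\in B_n$. Add one or two strands, so that the total number is odd and at least $5$. This multiplies $\dim\AKh(L_k)$ by at most $4$. Now $B_k$ is a fibered knot with monodromy $\varphi^k$, where $\varphi$ is the lift of the enlarged braid to the branched double cover of the disc.

By a theorem of Ni \cite{Ni} and Ghiggini--Spano \cite{GS}, the monodromy of a fibered knot of genus $g$ is freely isotopic to a map whose number of fixed points is less than the rank of $\HFK$ in Alexander grading $g-1$. With Lemma \ref{floer}, this gives for the original link
$$ 4\dim\AKh(L_k)\geq N(\varphi^k). $$

Pseudo-Anosov pieces of a braid lift to pseudo-Anosov pieces with the same stretch factor. If $\beta$ is pseudo-Anosov, the preimage of the disc containing its $n$ strands is a single $\varphi$-invariant piece, with Euler characteristic $2-n$ and stretch factor $e^h$. Lemma \ref{nielsen} then gives (iii), for any $a\geq\max(16,d^2,b)$. In general, choose $m$ so that $\varphi^m$ preserves every piece. One piece of $\varphi^m$ has stretch factor $e^{mh}$, and Lemma \ref{nielsen} applied to $\varphi^m$ gives (ii).

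\medskip
Now suppose that $L$ is not a closed braid. If necessary, add a strand so that $L$ meets a meridian disc in an odd number of points. A sublink of a closed braid is a closed braid, so the new link, which we again call $L$, is not one. It suffices to prove $\dim\AKh(L_k)\geq2^k$ for this link. Let $\iota$ be the covering involution of $M_1$.

{\em Case 1: $M_1$ is reducible.}
By the equivariant sphere theorem \cite{KT}, there is an essential sphere in $M_1$, transverse to the fixed set of $\iota$, that is either invariant or disjoint from its image. Since $V$ contains no projective plane, it projects to a sphere meeting $L$ in zero or two points. That sphere bounds a ball $Q\subset V$. The intersection $Q\cap L$ is neither empty nor a single unknotted arc, since in those cases the preimage of $Q$ would consist of balls.

So $Q$ contains a split summand of $L$ or a nontrivial connected summand. The link $L_k$ contains $k$ copies of this summand in disjoint balls, and each copy multiplies $r$ by at least $2$. Thus $\dim\AKh(L_k)\geq r(L_k)\geq2^k$.

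\medskip
From now on $M_1$ is irreducible. Choose an incompressible Thurston norm-minimizing surface $S$ dual to $\psi$, with one boundary curve and no sphere components. Let $\Gamma$ be its dual graph, with a vertex for each component of $M_1-S$ and an edge for each component of $S$. The meridian of $B_1$ meets $S$ once, so the component $S_0$ containing $\partial S$ gives a loop in $\Gamma$. The class $\psi$ is pulled back from $\Gamma$ and takes the value $1$ on this loop.

{\em Case 2: $b_1(\Gamma)\geq2$.}
The group $\pi_1(M_k)$ surjects onto the fundamental group of a connected $k$-fold cover of $\Gamma$, so $b_1(M_k)\geq k+1$. On the other hand,
$$ b_1(M_k)=b_1(Y_k)+1\leq \dim H_1(Y_k;\F)+1=|L_k|. $$
Hence $\dim\AKh(L_k)\geq r(L_k)\geq 2^{|L_k|}\geq 2^{k+1}$.

{\em Case 3: $b_1(\Gamma)=1$.}
Every component of $S$ other than $S_0$ is separating, and we discard it. Then $S$ is a connected norm-minimizing Seifert surface. Cutting $M_1$ along $S$ gives a taut balanced sutured manifold $(W,\gamma)$.

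We claim that $(W,\gamma)$ is not a product. Otherwise $M_1$ fibers over the circle in the class $\psi$. Since $\iota^*\psi=\psi$, the fibration can be chosen $\iota$-equivariant \cite{To,EL}. The involution preserves the orientation of the base circle and has a fixed point, so it preserves every fiber. The fibration therefore descends to a fibration of $V$ transverse to $L$. Its fibers are meridian discs, so $L$ is a closed braid, a contradiction.

We use two theorems of Juh\'asz \cite[Theorems 1.3 and 9.7]{Ju}. First, a taut balanced sutured manifold that is not a product has $\SFH$ of rank at least $2$. Second, decomposing a balanced sutured manifold along a surface with no closed components, which meets $R_\pm$ only in arcs, yields a direct summand of $\SFH$.

Give $M_k$ two meridional sutures, so that its sutured Floer homology is $\HFK(Y_k,B_k)$. By Lemma \ref{floer}, the preimage of $S$ in $M_k$ consists of $k$ copies of $S$. Decomposing along all of them produces $k$ disjoint copies of $(W,\gamma)$. Therefore
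$$ \dim\AKh(L_k)\geq\dim\HFK(Y_k,B_k)\geq\big(\dim\SFH(W,\gamma)\big)^k\geq2^k. $$
\done

\section{Growth of Khovanov homology}

Counting quasi-trees gives an upper bound for $r(L_k)$ that is exponential in $k$, even for torus links. To see the cancellation caused by twisting, we count generators of tangle complexes instead. We work in Bar-Natan's category of dotted cobordisms over $\Z$ \cite{BN1,BN2}, and we ignore grading shifts. In this category a closed circle is isomorphic to two copies of the empty diagram.

\begin{defn}
The {\em size} $s(T)$ of an $(n,n)$-tangle $T$ is the least number of summands in a complex that is homotopy equivalent to the Khovanov complex of $T$ and whose summands are crossingless tangles without circles.
\end{defn}

Size is an isotopy invariant. Stacking or closing crossingless $(n,n)$-tangles creates at most $n$ circles, so over any field
\begin{equation}\label{product}
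 s(TT')\leq 2^n s(T)\,s(T') \qquad{\rm and}\qquad \dim\Kh(\widehat T)\leq 2^n s(T),
\end{equation}
where $\widehat T$ is the closure of $T$. The complex of $T$ is an iterated mapping cone of the complexes obtained by resolving any chosen set of crossings. Hence $s(T)$ is at most the sum of the sizes of these resolutions.

Let $\Delta_m$ be the half twist on $m$ strands. The following argument is adapted from \cite{Rz}.

\begin{lemma}\label{twist}
For fixed $m$, we have $s(\Delta_m^k)=O\big((|k|+1)^{m/2}\big)$.
\end{lemma}
\pf
By mirror symmetry and (\ref{product}), it suffices to bound $t_m(j)=s(\Delta_m^{2j})$ for $j\geq0$. We use induction on $m$, starting from $t_0=t_1=1$.

Resolve all crossings of the last full twist in $\Delta_m^{2j+2}$. One resolution is the trivial braid, and it contributes $t_m(j)$. Any other resolution has $m'\leq m-2$ through-strands. Apart from a bounded number of circles, it factors as $RR'$, where $R$ and $R'$ are crossingless tangles between $m$ points and $m'$ points, with no turnback on the side of the $m'$ points.

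A full twist is a rotation of the disc, so $\Delta_m^{2j}RR'$ is isotopic to $R\,\Delta_{m'}^{2j}R'$. Attaching $R$ and $R'$ to a crossingless $(m',m')$-tangle creates no circles, so this tangle has size at most $t_{m'}(j)$. Thus there is a constant $c_m$ with
$$ t_m(j+1)\leq t_m(j)+c_m\max_{m'\leq m-2}t_{m'}(j). $$
Summing over $j$ completes the induction.
\done

Place $n\geq2$ punctures on the horizontal diameter of a disc, and let $E$ consist of $n-1$ vertical arcs separating them. For $\beta\in B_n$, let $\|\beta\|$ be the minimal number of intersections of $\beta(E)$ with the horizontal diameter, with endpoints held fixed. By the Nielsen--Thurston classification \cite{FLP},
\begin{equation}\label{growth}
 \log\|\beta^k\|\leq k\,h(\beta)+O(\log k).
\end{equation}

\begin{prop}\label{upper}
For each $n\geq 2$ there is a constant $C_n$ such that, for every $\beta\in B_n$ and over every field,
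$$ \dim\Kh(\widehat\beta)\leq 2^n\,\|\beta\|^{C_n}. $$
\end{prop}
\pf
Dynnikov and Wiest \cite{DW} proved that there is a constant $u_n$ with the following property. Every $\beta\in B_n$ is a product $\delta_1^{k_1}\cdots\delta_q^{k_q}$, where each $\delta_i$ is the half twist on a set of consecutive strands, each $k_i$ is nonzero, and
$$ \sum_{i=1}^q\log(|k_i|+1)\leq u_n\log\|\beta\|. $$
Since $|k_i|+1\geq2$, Lemma \ref{twist} gives a constant $w_n$ with $2^ns(\delta_i^{k_i})\leq(|k_i|+1)^{w_n}$. By (\ref{product}),
$$ s(\beta)\leq\prod_i(|k_i|+1)^{w_n}\leq\|\beta\|^{u_nw_n}, $$
and the second inequality in (\ref{product}) finishes the proof.
\done

\begin{defn}
The {\em Khovanov growth rate} of a link $L\subset V$ is
$$ \kappa(L)=\limsup_{k\to\infty}\frac{\log r(L_k)}{k}. $$
\end{defn}

If $L$ has an annular diagram with $c$ crossings, then $L_k$ has one with $ck$ crossings. So $\kappa(L)$ is finite, by \cite{CKS} applied to each connected piece of that diagram.

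\begin{thm}\label{main}
Let $L$ be a link in $V$.
\begin{enumerate}
\item[(i)] If $L$ is not a closed braid, then $r(L_{2k})\geq2^{k-1}$ for all $k\geq1$.
\item[(ii)] If $L$ is the closure of $\beta\in B_n$, with $n\geq2$, then
$$ \tfrac12\,h(\beta)\ \leq\ \kappa(L)\ \leq\ C_n\,h(\beta). $$
\item[(iii)] If $L$ is a closed braid of zero entropy, then $r(L_k)$ is bounded by a polynomial in $k$.
\end{enumerate}
In particular, $\kappa(L)=0$ if and only if $L$ is a closed braid of zero entropy.
\end{thm}
\pf
Stoffregen--Zhang \cite{SZ} and Borodzik--Politarczyk--Silvero \cite{BPS} proved that if $p$ is prime and $\widetilde J$ is a $p$-periodic link with quotient $J$, then
$$ \dim\Kh(\widetilde J;\Z/p)\geq\dim\AKh(J;\Z/p). $$
The link $L_{2k}$ is $2$-periodic with quotient $L_k$, so
\begin{equation}\label{smith}
 r(L_{2k})\geq\dim\AKh(L_k).
\end{equation}
Part (i) and the lower bound in (ii) now follow from Theorem \ref{annular}. By Proposition \ref{upper} and (\ref{growth}),
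$$ \log r(L_k)\leq C_n\,k\,h(\beta)+O(\log k). $$
This gives the upper bound in (ii), and also (iii), where the case of one strand is trivial.
\done

Let $\vol(J)$ denote the total volume of the hyperbolic pieces of the complement of a link $J$. It is proportional to the simplicial volume, so it is multiplicative in finite covers and does not increase under Dehn filling \cite{Th}. Thus
\begin{equation}\label{filling}
 \vol(L_k)\leq k\vol(L\cup A).
\end{equation}

\begin{cor}\label{volume}
\begin{enumerate}
\item[(i)] For each $n\geq3$ there is $k_0$ such that, for every pseudo-Anosov $\beta\in B_n$ and every even $k\geq k_0$,
$$ \vol\big(\widehat{\beta^k}\big)\leq 6\pi n\,\log r\big(\widehat{\beta^k}\big). $$
\item[(ii)] For every link $L\subset V$ there are $m$ and $C$ such that $\vol(L_k)\leq C\log r(L_k)$ for all $k$ divisible by $m$.
\item[(iii)] If $L\cup A$ is hyperbolic, then $\vol(L_k)/\log r(L_k)$ lies between two positive constants for all large even $k$.
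\end{enumerate}
\end{cor}
\pf
(i) Let $L=\widehat\beta$, $h=h(\beta)$ and $k=2j$. The complement of $L\cup A$ is the mapping torus of $\beta$, whose fiber has Euler characteristic $1-n$. Kojima and McShane \cite{KMc} proved that a pseudo-Anosov mapping torus with fiber $S$ and entropy $h$ has volume at most $3\pi|\chi(S)|h$. So (\ref{filling}) gives
$$ \vol(L_k)\leq 6\pi(n-1)\,jh. $$
By (\ref{smith}) and Theorem \ref{annular}(iii), we have $r(L_k)\geq a^{-1}e^{(j-a)h}-a$ for $j\geq a$. The entropy $h$ has a positive lower bound depending only on $n$ \cite{Pe}. Hence, once $j$ exceeds a bound depending only on $n$,
$$ \log r(L_k)\geq\Big(1-\frac1n\Big)jh. $$
Combining the two displayed inequalities proves (i).

(ii) If $\vol(L\cup A)=0$, then $\vol(L_k)=0$ by (\ref{filling}). Otherwise $L$ is not a closed braid of zero entropy, because the mapping torus of such a braid is a graph manifold. By (\ref{smith}) and Theorem \ref{annular}, there are $m$ and $\varepsilon>0$ such that $\log r(L_k)\geq\varepsilon k$ for all $k$ divisible by $m$. Now apply (\ref{filling}).

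(iii) Here $L$ is either not a closed braid or the closure of a pseudo-Anosov braid. By (\ref{smith}) and Theorem \ref{annular}(i) or (iii), $\log r(L_k)\geq\varepsilon k$ for some $\varepsilon>0$ and all large even $k$. Since $\kappa(L)$ is finite, $\log r(L_k)=O(k)$. Finally, $S^3-L_k$ is a $k$-fold cover of the orbifold obtained from $S^3-L$ by giving $A$ cone angle $2\pi/k$. So $\vol(L_k)/k\to\vol(L\cup A)>0$ by the hyperbolic Dehn filling theorem \cite{Th}.
\done

Corollary \ref{volume} also holds for the reduced rank $r/2$, with the same proof, after enlarging $k_0$ and $m$.

\section{Examples}

The closures of $(\sigma_1\sigma_2^{-1})^k$ and $(\sigma_1\sigma_2)^k$ have the same projection, whose Tait graph is the wheel with $k$ spokes. By \cite{CKS}, both quasi-tree complexes have
$$ \lambda^k+\lambda^{-k}-2 $$
generators, where $\lambda=(3+\sqrt5)/2$. The first braid is pseudo-Anosov with entropy $\log\lambda$. Its closures are alternating, so every generator survives and $\kappa=\log\lambda$. The second braid has entropy zero, and its closures are the torus links $T(3,k)$. The proof of Lemma \ref{twist} shows that only $O(k)$ generators survive. Thus the number of quasi-trees does not separate the two cases of Theorem \ref{main}.

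Nor does the determinant. For $n\geq5$ the Burau representation of $B_n$ has nontrivial kernel \cite{Bi}. This kernel is normal and not central, so it contains a pseudo-Anosov braid $\beta$ \cite{Lo}. Every closure $\widehat{\beta^k}$ has Alexander polynomial and determinant zero. Nevertheless, the volumes of these links grow linearly, and for even $k$ their Khovanov ranks grow at least as fast as a constant multiple of $e^{kh(\beta)/2}$.

The same reasoning applies to the Temperley--Lieb representation, from which the Jones polynomial is computed. If it had a nontrivial kernel, some pseudo-Anosov braid would have the same Jones polynomial for the closures of all its powers. So the analogue of Theorem \ref{main} for the coefficients of the Jones polynomial would imply that this representation is faithful. Theorem \ref{main} proves the statement for the homology without controlling its Euler characteristic.

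\begin{thebibliography}{99}
\small

\bibitem{APS} M. Asaeda, J. Przytycki and A. Sikora, Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces, {\em Algebr. Geom. Topol.} 4 (2004).

\bibitem{BHS} J. Baldwin, J. Hanselman and S. Sivek, Ribbon concordance and fibered predecessors, preprint (2025).

\bibitem{BN1} D. Bar-Natan, Khovanov's homology for tangles and cobordisms, {\em Geom. Topol.} 9 (2005).

\bibitem{BN2} D. Bar-Natan, Fast Khovanov homology computations, {\em J. Knot Theory Ramifications} 16 (2007).

\bibitem{BH} M. Bestvina and M. Handel, Train-tracks for surface homeomorphisms, {\em Topology} 34 (1995).

\bibitem{Bi} S. Bigelow, The Burau representation is not faithful for $n=5$, {\em Geom. Topol.} 3 (1999).

\bibitem{BPS} M. Borodzik, W. Politarczyk and M. Silvero, Khovanov homotopy type, periodic links and localizations, {\em Math. Ann.} 380 (2021).

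\bibitem{CK} A. Champanerkar and I. Kofman, Spanning trees and Khovanov homology, {\em Proc. Amer. Math. Soc.} 137 (2009).

\bibitem{CKP} A. Champanerkar, I. Kofman and J. Purcell, Geometrically and diagrammatically maximal knots, {\em J. London Math. Soc.} 94 (2016).

\bibitem{CKS} A. Champanerkar, I. Kofman and N. Stoltzfus, Graphs on surfaces and Khovanov homology, {\em Algebr. Geom. Topol.} 7 (2007).

\bibitem{Du} N. Dunfield, An interesting relationship between the Jones polynomial and hyperbolic volume, online note.

\bibitem{DW} I. Dynnikov and B. Wiest, On the complexity of braids, {\em J. Eur. Math. Soc.} 9 (2007).

\bibitem{EL} A. Edmonds and C. Livingston, Group actions on fibered three-manifolds, {\em Comment. Math. Helv.} 58 (1983).

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\em Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FGMW} M. Freedman, R. Gompf, S. Morrison and K. Walker, Man and machine thinking about the smooth 4-dimensional Poincar\'e conjecture, {\em Quantum Topol.} 1 (2010).

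\bibitem{GS} P. Ghiggini and G. Spano, Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms, preprint (2022).

\bibitem{GN} J. E. Grigsby and Y. Ni, Sutured Khovanov homology distinguishes braids from other tangles, {\em Math. Res. Lett.} 21 (2014).

\bibitem{GW} J. E. Grigsby and S. Wehrli, Khovanov homology, sutured Floer homology and annular links, {\em Algebr. Geom. Topol.} 10 (2010).

\bibitem{JG} B. Jiang and J. Guo, Fixed points of surface diffeomorphisms, {\em Pacific J. Math.} 160 (1993).

\bibitem{Ju} A. Juh\'asz, Floer homology and surface decompositions, {\em Geom. Topol.} 12 (2008).

\bibitem{Kh} M. Khovanov, Patterns in knot cohomology, I, {\em Experiment. Math.} 12 (2003).

\bibitem{KT} P. K. Kim and J. Tollefson, Splitting involutions of nonprime 3-manifolds, {\em Michigan Math. J.} 27 (1980).

\bibitem{KMc} S. Kojima and G. McShane, Normalized entropy versus volume for pseudo-Anosovs, {\em Geom. Topol.} 22 (2018).

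\bibitem{KM} P. Kronheimer and T. Mrowka, Khovanov homology is an unknot-detector, {\em Publ. Math. IH\'ES} 113 (2011).

\bibitem{Le} E. S. Lee, An endomorphism of the Khovanov invariant, {\em Adv. Math.} 197 (2005).

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, A faithful linear-categorical action of the mapping class group of a surface with boundary, {\em J. Eur. Math. Soc.} 15 (2013).

\bibitem{Lo} D. Long, A note on the normal subgroups of mapping class groups, {\em Math. Proc. Cambridge Philos. Soc.} 99 (1986).

\bibitem{Ni} Y. Ni, Knot Floer homology and fixed points, preprint (2022).

\bibitem{Pe} R. Penner, Bounds on least dilatations, {\em Proc. Amer. Math. Soc.} 113 (1991).

\bibitem{Ro} L. Roberts, On knot Floer homology in double branched covers, {\em Geom. Topol.} 17 (2013).

\bibitem{Rz} L. Rozansky, An infinite torus braid yields a categorified Jones--Wenzl projector, {\em Fund. Math.} 225 (2014).

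\bibitem{Sh} A. Shumakovitch, Torsion of Khovanov homology, {\em Fund. Math.} 225 (2014).

\bibitem{SZ} M. Stoffregen and M. Zhang, Localization in Khovanov homology, {\em Geom. Topol.} 28 (2024).

\bibitem{St} A. Stoimenow, Graphs, determinants of knots and hyperbolic volume, {\em Pacific J. Math.} 232 (2007).

\bibitem{Th} W. Thurston, {\em The geometry and topology of three-manifolds}, Princeton lecture notes (1979).

\bibitem{To} J. Tollefson, Periodic homeomorphisms of 3-manifolds fibered over $S^1$, {\em Trans. Amer. Math. Soc.} 223 (1976).

\end{thebibliography}

\end{document}
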